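# Almost Conjugacy of Shifts of Finite Type with Time-Reversing Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract:** We classify mixing shifts of finite type with an action of a virtually cyclic group containing time reversals, up to equivariant almost conjugacy and up to equivariant finite equivalence. Entropy no longer suffices for either relation. The missing invariants are a square class in a number field and, for almost conjugacy, one real number for each conjugacy class of reflections. We also determine which values of the invariants occur.

**1. Introduction.** Let $\Gamma$ be a group with an infinite cyclic normal subgroup $\langle\sigma\rangle$ of finite index. A *$\Gamma$-shift* is a faithful action of $\Gamma$ on a Cantor set $X$ for which $(X,\sigma)$ is a mixing shift of finite type (SFT). Two $\Gamma$-shifts are *finitely equivalent* if a third maps onto both by finite-to-one equivariant maps. They are *almost conjugate* if the maps can be taken almost invertible.

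For $\Gamma=\mathbb Z$ entropy is a complete invariant of both relations, by theorems of Parry [**Pa77**] and Adler and Marcus [**AM79**]. Adler, Kitchens and Marcus [**AKM85**] extended the classification to groups that map onto $\mathbb Z$ with finite kernel. Every other $\Gamma$ maps onto the infinite dihedral group $D_\infty$, and has elements that reverse time. Such actions have been studied up to conjugacy, chiefly for $D_\infty$ itself, under the name of *flip systems* [**KLP03**], [**LPS06**], [**CK13**], [**Ry22**]. We know of no earlier classification up to almost conjugacy or finite equivalence for any of these groups. Here we give one for all of them.

In section 3 we attach to a $\Gamma$-shift a Perron number $\lambda$, which records the entropy, a class $\nu$ in $\mathbb Q(\lambda)^\times$ modulo squares, and a number $a_\tau\ge0$ for each reflection $\tau$. The numbers $a_\tau$ can be read from periodic points, but Example 3.4 shows that $\nu$ cannot. Theorem 6.1 says that these invariants are complete for almost conjugacy, and Theorem 6.2 gives their range. By Theorem 6.3, finite equivalence is decided by $\lambda$ and the class of $\nu$ modulo rational numbers.

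Resolving maps, the classical tool, single out a direction of time. We work instead with the matrix that counts paths between marked vertices. Section 4 shows that this matrix determines the almost conjugacy class, and section 5 shows that all but its leading term can be altered. The idea of comparing shifts by altering first-return series appears, without symmetry, in work of Boyle, Buzzi and Gómez [**BBG06**].

**2. Background.** We use the following facts from [**LM95**]. A one-block factor map of irreducible SFT is finite-to-one exactly when it has no diamonds, that is, no two paths with the same endpoints and the same image. It is then bounded-to-one and carries Parry measure to Parry measure. It is *almost invertible* if doubly transitive points have one preimage. In that case the two shifts have the same period, and there is a *magic word* such that every periodic point containing it has one preimage. A proper subshift of an irreducible SFT has smaller entropy.

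From now on $\Gamma$ acts on $\mathbb Z$, with finite kernel $\Gamma_0$, through the group of all maps $m\mapsto\pm m+2j$. The elements acting by translations form a subgroup $\Gamma^+$. The others are *reversals*, and a reversal of order two is a *reflection*. The element $\sigma$ translates by an even number $c>0$.

**Lemma 2.1.** Let $\Gamma$ act on $Z$, where $(Z,\sigma)$ is any SFT. Suppose that a bounded-to-one equivariant map of $Z$ onto a $\Gamma$-shift $X$ is one-to-one over doubly transitive points. Then $Z$ has exactly one irreducible component of maximal entropy, and this component is a $\Gamma$-shift mapping almost invertibly onto $X$.

**Proof.** A component of maximal entropy maps onto $X$, so there is only one. It is therefore $\Gamma$-invariant, and it has the same period as $X$. ∎

Applied to fiber products, the lemma shows that almost conjugacy is transitive.

A *$\Gamma$-graph* has a finite set $V_m$ of vertices at each *level* $m\in\mathbb Z$, and finitely many edges from $V_m$ to $V_{m+1}$. The group acts on it compatibly with levels, and reversals reverse the edges. Thus $\Gamma$ acts on the space of bi-infinite paths. We discard vertices and edges on no such path. For even $D$, the *window graph* has as level-$m$ vertices the paths from level $m-D$ to level $m+D$, and presents the same action. The quotient by $\langle\sigma\rangle$ is a finite graph with levels in $\mathbb Z/c$ and an action of $\Gamma/\langle\sigma\rangle$. The $\Gamma$-graph is recovered from it by unrolling the levels.

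**Proposition 2.2.** Every $\Gamma$-shift $X$ is presented by a $\Gamma$-graph. It has an almost invertible extension presented by a graph on whose vertices $\Gamma^+$ acts freely.

**Proof.** Take a clopen partition $\mathcal P_0$ that generates under $\sigma$ and is preserved by the stabilizer of $0$. Put $\mathcal P_{g0}=g\mathcal P_0$. Let $V_m$ consist of the atoms of the join of the $\mathcal P_j$ with $j$ even and $|j-m|\le D$. Connect atoms at consecutive levels when they meet. For large $D$ this presents $X$, since $X$ has finite type.

Each nontrivial element of $\Gamma_0$ fixes only a proper subshift, which is nowhere dense. So in some window graph there is a vertex $v_0\in V_0$ with trivial stabilizer in $\Gamma^+$. Choose $h\in\Gamma^+$ translating by $2$. Let $W$ consist of the points $x\in X$ together with elements $g_m\in\Gamma^+$, for even $m$, such that $g_m0=m$ and
$$g_m=g\ \text{ if $x$ passes through $gv_0\in V_m$ with $g\in\Gamma^+$},\qquad g_m=g_{m-2}h\ \text{ otherwise}.$$
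Then $W$ is an SFT on which $\Gamma^+$ acts, and $\Gamma_0$ acts freely. The map $W\to X$ is onto, bounded-to-one, and one-to-one over doubly transitive points.

Let $Z$ be the space of maps $z:\Gamma\to W$ that commute with left multiplication by $\Gamma^+$, and for which there is $x\in X$ with every $z(g)$ lying over $gx$. Let $\Gamma$ act by $(g'z)(g)=z(gg')$. Evaluation at $1$ and at one reversal identifies $Z$ with a fiber product of $(W,\sigma)$ and $(W,\sigma^{-1})$ over $X$. Apply Lemma 2.1. The group $\Gamma_0$ acts freely on the resulting $\Gamma$-shift, and hence, by compactness, on the vertices of a window graph. ∎

A power series without constant term is *$\mathbb N$-rational* if it counts the words of a regular language by length. We need two theorems about such series.

* (Soittola [**So76**]; see [**BR11**], Chapter 8.) A rational series with nonnegative integer coefficients and a unique pole of least modulus is $\mathbb N$-rational.
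* (Béal, Lombardy and Sakarovitch [**BLS06**].) If two regular languages have the same number of words of each length, then there is a length-preserving bijection between them whose graph is a regular language over pairs of letters.

The coefficients of a rational integer series are eventually periodic modulo any $n$. So dividing them by $n$ and rounding down gives a rational series.

**3. The invariants.** Present a $\Gamma$-shift $X$ by a $\Gamma$-graph. Form the reduced matrix of the $\Gamma^+$-action, as in [**Fi93**] and [**SW05**]. It is indexed by the $\Gamma^+$-orbits of vertices, and an entry counts the edges from one vertex of the first orbit into the second orbit. This matrix is irreducible of period two. Let $\mu$ be its spectral radius. Then $\lambda=\mu^2$ is a Perron number, and $\sigma$ has entropy $c\log\mu$. Put $K=\mathbb Q(\lambda)$.

The Perron eigenvector lifts to a positive $\Gamma^+$-invariant function $r$ on vertices with
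$$\sum_{e:\,u\to v}r(v)=\mu r(u)\quad\text{for all }u.$$
Scale it so that $r(V_m)\subset\mu^mK$. This determines $r$ up to a factor in $K$. The function $r^*=r\circ\tau$ is the same for every reversal $\tau$, and is a left eigenvector. Hence
$$N=\sum_{v\in V_m}r(v)r^*(v)\in K$$
does not depend on $m$. Put $\rho=r/\sqrt N$ and $\rho^*=r^*/\sqrt N$.

Whenever a pair $(u,v)$ is under discussion, $m$ will denote the level of $v$ minus that of $u$. By the Perron–Frobenius theorem, the number of paths from $u$ to $v$ is
$$\rho(u)\rho^*(v)\mu^m\,(1+O(\theta^m)),\qquad\theta<1.\tag{1}$$

**Definition 3.1.** The *square class* $\nu(X)$ is the class of $N$ in $K^\times/(K^\times)^2$. For a reflection $\tau$, put $a_\tau(X)=\sum_{\tau v=v}\rho(v)$.

**Theorem 3.2.** Let $\pi:Z\to X$ be a finite-to-one equivariant factor map of $\Gamma$-shifts. Then $\nu(Z)=d\,\nu(X)$ for a positive integer $d$. If $\pi$ is almost invertible, then $\nu(Z)=\nu(X)$ and $a_\tau(Z)=a_\tau(X)$ for all $\tau$. In particular, the invariants do not depend on the presentation.

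**Proof.** Passing to a window graph multiplies $N$ by the square $\lambda^D$. So we may assume that $\pi$ is given by a map of graphs. We adapt the argument for Welch indices in [**He69**]. For a vertex $z$ of $Z$ and a path $w$ starting at $\pi z$, put
$$f(z,w)=\frac{1}{r_X(\operatorname{end}w)}\sum_\gamma r_Z(\operatorname{end}\gamma),$$
summing over the lifts $\gamma$ of $w$ that start at $z$. These lifts have distinct ends, so $f$ takes finitely many values, all in $K$. Let $b$ be the largest.

The number $f(z,w)$ is an average, with positive weights, of the values $f(z,we)$ on one-edge extensions. So the values $0$ and $b$ persist under all extensions of $w$. If $f(z,w)>0$, continue a lift to a vertex $z_0$ having a path $w_0$ with $f(z_0,w_0)=b$, and then append $w_0$. This gives an extension of $w$ with value $b$.

Treating the vertices over $x\in V_0$ in turn, we obtain a path $w$ from $x$ with $f(z,w)\in\{0,b\}$ for all $z$ over $x$. By applying a reversal we obtain a path $w'$ into $x$ with the corresponding property for $r^*$, and with the same $b$. Let $d$ be the number of $z$ over $x$ for which both values are $b$.

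A path from $u$ to $v$ has Parry measure $r^*(u)r(v)\mu^{-m}/N$. Equating the measure of $w'w$ with that of its preimage gives
$$N_Z=d\,b^2N_X.$$
Every point through $w'w$ has a preimage through each of the $d$ vertices. Thus $d=1$ if $\pi$ is almost invertible.

A point fixed by $\tau$ and $\sigma^{2n}$ amounts to a path from $u$ to $\sigma^nv$, where $u$ and $v$ are fixed by $\tau$. By (1) there are $(a_\tau^2+o(1))\mu^{nc}$ such points. If $\pi$ is almost invertible, all but $o(\mu^{nc})$ of those in $X$ contain a magic word. Each of these has one preimage, which is again fixed by $\tau$ and $\sigma^{2n}$. Since $\pi$ is bounded-to-one, $a_\tau(Z)=a_\tau(X)$. ∎

**Example 3.3.** The walks on a connected nonbipartite undirected graph with spectral radius greater than one form a $D_\infty$-shift. Put the vertices at even levels and the directed edges at odd levels. Then $\lambda$ is the spectral radius and $N=\sum r(v)^2$. The adjacency matrices
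$$\begin{pmatrix}2&1\\1&0\end{pmatrix},\qquad\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix}$$
both have $\lambda=1+\sqrt2$, with $N=4+2\sqrt2$ and $N=4$ respectively. The ratio has field norm $1/2$, so it is not a rational multiple of a square. These shifts have equal entropy but are not finitely equivalent.

**Example 3.4.** Let $\Gamma=D_\infty=\langle\sigma,\tau\rangle$, where $\tau0=0$. The flip $(\phi x)_i=1-x_{-i}$ of the 2-shift has no fixed point. If $\tau$ acts on the 4-shift by $\phi\times\sigma\phi$, then no reflection has a fixed point. Multiply this action by the 3-shift, with $\tau$ reflecting either between two coordinates ($N=1$) or about a coordinate ($N=3$). We get two actions on the 12-shift in which each subgroup has the same number of fixed points. Their square classes differ by the factor $3$, so they are not almost conjugate.

**4. Markers and Gram matrices.** An *index set* is a nonempty $\Gamma$-set $\mathcal I$ on which $\Gamma^+$ acts freely, with a finite-to-one equivariant level map to $\mathbb Z$. An element fixed by a reversal is a *mirror*. A pair is *reversible* if some reversal exchanges its members.

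A matrix $M$ on $\mathcal I$ is *invariant* if $M(gu,gv)=M(u,v)$ for $g\in\Gamma^+$ and $M(gv,gu)=M(u,v)$ for reversals $g$. Its *series* at $(u,v)$ is the sum of $M(u,v')t^m$ over $v'\in\langle\sigma\rangle v$, with $m$ taken for the pair $(u,v')$. This is a monomial times a series in $t^c$, and statements about poles refer to the variable $t^c$. We call $M$ *rational* if it has integer entries and rational series. The identity matrix is written $1$.

**Definition 4.1.** A *marked graph* is a graph of a $\Gamma$-shift, with $\Gamma^+$ acting freely on vertices, together with a nonempty invariant set $\mathcal I$ of vertices containing all the mirrors. These vertices are the *markers*. A *segment* is a path of positive length between markers with no marker in its interior. Let $F(u,v)$ count the segments from $u$ to $v$. The *Gram matrix* $G=(1-F)^{-1}$ counts all paths between markers. We say that $G$ *represents* every $\Gamma$-shift almost conjugate to the shift of the graph.

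A *return matrix* is an invariant matrix that vanishes for $m\le0$, whose series are $\mathbb N$-rational, and whose series at reversible pairs are twice $\mathbb N$-rational series.

**Lemma 4.2.** (i) The matrix $F$ of a marked graph is a return matrix. (ii) A return matrix $F$ comes from a marked graph if $(1-F)^{-1}$ is unbounded and is positive for all large $m$. (iii) Marked graphs with the same Gram matrix have almost conjugate shifts.

**Proof.** We work modulo $\langle\sigma\rangle$, where the segments from $u$ to $v$ form a regular language.

(i) Suppose that $\tau$ exchanges $u$ and $v$. Then $\tau^2=1$, and $\tau$ fixes no unmarked vertex. Give the unmarked vertices signs that $\tau$ reverses. A segment from $u$ to $v$ has even length, and so has an odd number of interior vertices. Hence $\tau$ reverses the product of their signs. The segments with positive product form a regular language containing one member of each pair $\{\gamma,\tau\gamma\}$. Call it the *half language*.

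(ii) Choose one pair $(u,v)$ from each orbit of $\Gamma/\langle\sigma\rangle$ on pairs. Take a finite graph with a source and a sink, whose paths from source to sink are counted by the series at $(u,v)$, or by half of it if the pair is reversible. We may assume that every vertex lies on such a path, and so has a well-defined level modulo $c$. Attach this *network* between $u$ and $v$. Attach one translate of it for each other element of $\Gamma/\langle\sigma\rangle$. The new vertices are permuted freely. The hypothesis makes the resulting shift infinite and mixing.

(iii) The two graphs have the same $F$. For each chosen pair, apply [**BLS06**] to the two languages of segments, or to the two half languages. Use a trim deterministic automaton for the graph of the bijection as the network in (ii). The two coordinates of its labels define equivariant maps from the resulting graph to the given graphs. Both maps are bijective on markers and on segments, and send unmarked vertices to unmarked vertices. So they are onto, have no diamonds, and are one-to-one over doubly transitive points. ∎

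The next lemma changes the Gram matrix by running one automaton forward along a path and its mirror image backward. Let $\widehat{\mathcal I}\to\mathcal I$ be an equivariant, level-preserving surjection of index sets, with fibers $Q(u)$. Assume that each element has the same stabilizer as its image. A *labeling* of $F$ is a decomposition
$$F(u,v)=\sum_{\alpha,\beta}F_{\alpha\beta}(u,v),\qquad\alpha:Q(u)\to Q(v),\quad\beta:Q(v)\to Q(u).$$
We require it to be equivariant, with reversals exchanging the roles of $\alpha$ and $\beta$. The series of each class must be $\mathbb N$-rational, and twice such a series if a reversal fixes the class. Regard $F_{\alpha\beta}(u,v)$ of the segments as carrying the label $(\alpha,\beta)$. Composition then gives a forward map $\alpha_\gamma$ and a backward map $\beta_\gamma$ for every path $\gamma$ between markers.

**Lemma 4.3.** Suppose that $(1-F)^{-1}$ represents $X$, and that $F$ is labeled so that every element of $\widehat{\mathcal I}$ is the value of some constant map $\alpha_\gamma$. Then $X$ is also represented by
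$$\widehat G(p,q)=\#\{\gamma:\alpha_\gamma p=q,\ \beta_\gamma q=p\}.$$

**Proof.** Build a graph for $F$ as in Lemma 4.2(ii), with a separate network for each class. Replace each marker $u$ by the pairs in $Q(u)^2$, on which a reversal $g$ acts by $(p,q)\mapsto(gq,gp)$. Replace a network with label $(\alpha,\beta)$ by one copy from $(p,\beta q')$ to $(\alpha p,q')$ for each choice of $p$ and $q'$.

A path between markers has exactly one lift with a given first coordinate at its start and a given second coordinate at its end. So the projection is onto and has no diamonds. By symmetry, every element of $\widehat{\mathcal I}$ is also the value of a constant $\beta_\gamma$. A path that begins with a suitable constant $\beta_\gamma$ and ends with a suitable constant $\alpha_\gamma$ lifts between any prescribed pairs over its endpoints. Hence the new graph is mixing.

A doubly transitive point contains constant forward maps arbitrarily far to the left and constant backward maps arbitrarily far to the right, so it has one lift. All mirrors of the new graph have the form $(p,p)$. Taking the pairs $(p,p)$ as markers gives the Gram matrix $\widehat G$. ∎

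**Corollary 4.4.** Let $G=(1-F)^{-1}$ represent $X$, and let $F=E+R$, where $E$ and $R/k^2\ne0$ are return matrices. Put $U=(1-E)^{-1}$. Then $X$ is represented on $\mathcal I\times\mathbb Z/k$ by the matrix whose entry at $((u,p),(v,q))$ is
$$k^{-2}(G-U)(u,v)+\chi\,U(u,v).\tag{2}$$
Here $\chi=1$ if $q-p\equiv m\equiv-m\pmod k$, and $\chi=0$ otherwise. In particular $\chi=0$ for $0<m<k/2$.

**Proof.** On a segment counted by $E$, let both maps add its length modulo $k$. Divide the segments counted by $R$ equally among the $k^2$ pairs of constant maps. For paths that use $R$, the maps $\alpha_\gamma$ and $\beta_\gamma$ are constant, and their pair of values is equidistributed. The other paths give the second term. ∎

**5. Flat matrices.** Fix $\mu>1$. A *weight* on an index set is a positive $\Gamma^+$-invariant function $\rho$, and $\rho^*=\rho\circ\tau$ as before. The *density* of a matrix is
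$$\widetilde M(u,v)=\frac{M(u,v)}{\rho(u)\rho^*(v)\mu^m}.$$
Everything in this section depends on an integer $k\to\infty$. Assertions are meant for large $k$, and estimates are uniform in the entries.

We first show that a Gram matrix with rare markers has nearly the same density as its return matrix, apart from a slow exponential decay.

**Lemma 5.1.** Let $H$ be a rational invariant matrix vanishing for $m\le0$. Let $J$ be the 0-1 matrix of an invariant equivalence relation that relates only elements of equal level. Let $s$ be the sum of $\rho^*(u)\rho(v)$ over related pairs at levels $0,\dots,c-1$. Suppose that
$$\ell\to\infty,\qquad s\ell\to0,\qquad\widetilde H=1+O(e^{-m/\ell})\ \text{ for }m>0.$$
Then $R=H(1+JH)^{-1}$ satisfies
$$\widetilde R=\omega^m(\widetilde H+o(1))\qquad(m>0),$$
where $0<1-\omega=O(s)$. Each series of $R$ has a unique pole of least modulus, at $t^c=(\omega\mu)^{-c}$.

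**Proof.** Encode $M$ by the finite matrix $M[z]=\sum_{n\ge0}\widetilde M(u,\sigma^nv)z^n$, with $u,v$ at levels $0,\dots,c-1$. Then $(MJM')[z]=M[z]\Lambda M'[z]$, where $\Lambda(u,v)=\rho^*(u)\rho(v)J(u,v)$. For a series $A=\sum A_nz^n$ of scalars or matrices, let $|A_n|$ be the largest modulus of an entry, and put
$$\|A\|=\sum_n|A_n|e^{nc/2\ell},\qquad\|A\|_\infty=\sup_n|A_n|e^{nc/2\ell}.$$
We have
$$\|A\Lambda B\|\le s\|A\|\|B\|,\qquad\|A\Lambda B\|_\infty\le s\|A\|_\infty\|B\|.\tag{3}$$

Write $H[z]=Y+\mathbf e\mathbf e^T/(1-z)$, where $\mathbf e$ is the column of ones. Then $\|Y\|_\infty=O(1)$ and $\|Y\|=O(\ell)$. By (3), the series $Y_1=Y(1+\Lambda Y)^{-1}$ has $\|Y_1\|=O(\ell)$ and $\|Y_1-Y\|_\infty=o(1)$. Put
$$\mathbf u=\mathbf e-Y_1\Lambda\mathbf e,\qquad\mathbf v=\mathbf e^T-\mathbf e^T\Lambda Y_1,\qquad\eta=\mathbf v\Lambda\mathbf e.$$
The entries of $\mathbf u$ and $\mathbf v$, and the scalar $\eta/s$, are $1+o(1)$ in the norm $\|\cdot\|$. The Sherman–Morrison formula gives
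$$R[z]=Y_1+\frac{\mathbf u\mathbf v}{1-z+\eta(z)}.$$

The denominator has a real zero $z_0\in(1,1+2s)$. It equals $(z_0-z)(1-\xi)$, where $\xi=(\eta(z)-\eta(z_0))/(z-z_0)$. Since
$$\left\|\frac{z^n-z_0^n}{z-z_0}\right\|\le\frac{e^{nc/2\ell}}{e^{c/2\ell}-z_0},$$
we have $\|\xi\|=O(s\ell)=o(1)$. So each entry of $R[z]-Y_1$ is $w(z)/(z_0-z)$ with $\|w-1\|=o(1)$. This proves the statement about poles, with $\omega=z_0^{-1/c}$. Taking coefficients gives
$$\widetilde R=\widetilde H-1+\omega^m(1+o(1)).$$
Finally, $(1-\omega^m)(\widetilde H-1)=O(sm\,e^{-m/\ell})=o(\omega^m)$. ∎

**Definition 5.2.** Put $L=k^{2/3}$. Let $(\mathcal I,\rho)$ be a weighted index set independent of $k$. Give $\mathcal I\times(\mathbb Z/k)^2$ the weight $\rho/k^2$. A rational invariant matrix $1+H$ on this set is *flat over* $(\mathcal I,\rho)$ if
$$H=0\ \text{ for }m<L,\qquad\widetilde H=1+o(1)e^{-m/L}\ \text{ for }m\ge L.$$
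It is a *model* if also $H\equiv0\pmod8$.

Lemma 5.1 applies to a flat matrix, with $\ell=L$, $J=1$ and $s=O(k^{-2})$. The matrix $F=H(1+H)^{-1}$ vanishes for $m<L$, and has density $(1+o(1))\omega^m$ for $m\ge L$. For a model, the series of $F/8$ are $\mathbb N$-rational by Soittola's theorem. So every model is the Gram matrix of a marked graph.

**Proposition 5.3.** Every $\Gamma$-shift $X$ is represented by a flat matrix over $(\mathcal I,\rho)$, where $\rho$ is the normalized eigenvector of a graph whose shift is almost conjugate to $X$. The set $\mathcal I$ consists of all mirrors of that graph if there are any, and is a single orbit of vertices otherwise.

**Proof.** Start with a graph from Proposition 2.2 on which $\Gamma^+$ acts freely. Pass to a window graph and choose $\mathcal I$ there as stated.

*Segments are plentiful when $D$ is large.* A marker is a path of length $2D$ in the original graph, and its first half leaves a number of choices for its second half that is bounded independently of $D$. Let $Z_n$ be the sum of $r(\operatorname{end}\gamma)$ over the paths of length $n$ from a fixed vertex that contain no marker. Then
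$$Z_{n+1}\ge\mu Z_n-CZ_{n+1-D},$$
where $C$ is independent of $D$ and the last term is absent for $n+1<2D$. Put $\kappa=\mu^{9/10}$, and fix $D$ with $\mu-C\kappa^{1-D}\ge\kappa$. Induction gives $Z_{n+1}\ge\kappa Z_n$.

Each marker-free path extends to a segment by a bounded number of edges. So there are markers $u,v$ at a distance $n$ with
$$F(u,v)\ge2k^2,\qquad\mu^n=O(k^{20/9}).$$

*We make the markers rare.* Let $R$ equal $2k^2$ on the orbit of $(u,v)$ and $0$ elsewhere. Put $E=F-R$ and $U=(1-E)^{-1}$. Then $U$ counts the paths avoiding a set of segments counted by $R$. From any vertex, the Parry chain traverses one of these segments within $n+O(1)=O(\log k)$ steps, with probability at least a constant times $k^2\mu^{-n}$. This is at least a constant times $k^{-2/9}$. Therefore $\widetilde U=O(e^{-m/k^{1/3}})$.

Let $G_1$ be the matrix (2), with weight $\rho/k$. Its density is $\widetilde G-\widetilde U+k^2\chi\widetilde U$. Since $\chi=0$ for $0<m<k/2$, (1) gives
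$$\widetilde G_1=1+O(e^{-m/\sqrt k})\qquad(m>0).$$
Now $s=O(1/k)$, so Lemma 5.1 applies to $G_1-1$ with $J=1$ and $\ell=\sqrt k$. The return matrix $F_1$ of $G_1$ therefore has bounded density. Each of its series has a unique pole of least modulus, inside the unit circle.

*We remove the short paths.* Let $R_1=2k^2\lfloor F_1/2k^2\rfloor$ for $m\ge L$, and $R_1=0$ otherwise. By Soittola's theorem $R_1/k^2$ is a return matrix. So is $E_1=F_1-R_1$, whose coefficients are eventually periodic.

The density of $E_1$ is bounded, and is $O(k^4\mu^{-m})$ for $m\ge L$. In the norms of Lemma 5.1 with $\ell=L/4$, it follows that $\|E_1[z]\|_\infty=O(1)$ and $\|E_1[z]\|=O(L)$. Since $sL\to0$, (3) shows that $U_1=(1-E_1)^{-1}$ has
$$\widetilde U_1=o(1)e^{-2m/L}\qquad(m\ge L).$$
Apply Corollary 4.4 again. The new density is $\widetilde G_1-\widetilde U_1+k^2\chi\widetilde U_1$. It vanishes for $0<m<L$, where $G_1=U_1$ and $\chi=0$. For $m\ge L$ it is $1+o(1)e^{-m/L}$, because $k^2e^{-m/L}=o(1)$ when $m\ge k/2$. ∎

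**Proposition 5.4.** If a flat matrix $G$ over $(\mathcal I,\rho)$ represents $X$, then so does every model $G'$ over $(\mathcal I,\rho)$.

**Proof.** Let $F$ and $F'$ be the return matrices. Define
$$U=1+G'-G,\qquad E=1-U^{-1},\qquad S=E^2-E,\qquad T=\tfrac14(F+E-2E^2).$$
These matrices are invariant, but $E$ may have negative entries.

Modulo $8$ we have $U\equiv2-G=(1-2F)(1-F)^{-1}$, and hence $E\equiv-F-2F^2-4F^3$. Thus $T$ is integral, and
$$E\equiv F,\qquad T+S\equiv F+F^3\pmod2.$$
Let $\tau$ exchange $u$ and $v$. In $F^3(u,v)=\sum F(u,x)F(x,y)F(y,v)$, the involution $(x,y)\mapsto(\tau y,\tau x)$ preserves the terms, and the terms it fixes are even. So $E$ and $T+S$ are even at reversible pairs.

Put $P=2\lfloor F/16\rfloor$ and $Q(u)=\{0,1\}$. Label $F$ as follows.

* The class in which $\beta$ and $\alpha$ are constant, with values $a$ and $b$, has size $T+\delta_{ab}S-P$.
* The class in which both maps are the identity has size $P+E$.
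* Each of the other three pairs of bijections has size $P$.

The sizes add up to $4T+2S+E=F$. By (3) with $\ell=L$, the densities of $E$ and $E^2$ are $o(1)e^{-m/2L}$. So each of the eight sizes vanishes for $m<L$, has density $(\frac18+o(1))\omega^m$ for $m\ge L$, and has the same pole of least modulus as $F$. A class fixed by a reversal has $\alpha=\beta$, and we have checked that its size is even. By Soittola's theorem this is a labeling.

In the graph of Lemma 4.3, the lifted segments from $(p,q)$ to $(p',q')$ are counted by
$$\delta_{pp'}\delta_{qq'}E+(T+\delta_{qp'}S).$$
The array $T+\delta_{ab}S$ has all row and column sums equal to $\frac12(F-E)$. Sum over products of these matrices, grouping the terms by their first and last factors of the second kind. The Gram matrix has blocks
$$\widehat G_{pp'}=\delta_{pp'}U+U\Big(T+\delta_{pp'}S+\tfrac14(F-E)G(F-E)\Big)U.$$
Now $USU=1-U$, and
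$$(F-E)G(F-E)=(1-E)G(1-E)-2(1-E)+(1-F).$$
Substitution gives
$$\widehat G_{pp'}=\delta_{pp'}1+\tfrac14(G+U-2)=\delta_{pp'}1+\tfrac14(G'-1).$$
Corollary 4.4, applied to $G'$ with modulus $2$ and $R=F'$, gives the same matrix. Lemma 4.2(iii) finishes the proof. ∎

**Lemma 5.5.** Suppose that $\lambda=\mu^2$ is a Perron number, $N\in K$ is positive, and $\rho(u)\in\mu^jK/\sqrt N$ for every $u$ at level $j$. Then there is a model over $(\mathcal I,\rho)$.

**Proof.** The number $x=\rho(u)\rho^*(v)\mu^m$ lies in $K$. For $m\ge L$, let every entry of $H$ over $(u,v)$ be
$$8\left\lfloor\frac{\operatorname{Tr}_{K/\mathbb Q}\,x}{8k^4}\right\rfloor.$$
Replacing $v$ by $\sigma v$ multiplies $x$ by $\lambda^{c/2}$. So the traces have bounded denominators and satisfy a linear recurrence, and $H$ is rational. The other conjugates of $\lambda$ have smaller modulus, so $\widetilde H=1+O(k^4\theta^m)$ for some fixed $\theta<1$. ∎

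**6. The classification.** It remains to compare shifts whose markers have different weights.

**Theorem 6.1.** Two $\Gamma$-shifts are almost conjugate if and only if they have the same $\lambda$, the same $\nu$, and the same $a_\tau$ for every reflection $\tau$.

**Proof.** Necessity is Theorem 3.2. Suppose that $X$ and $X'$ have the same invariants. By Proposition 5.3 they are represented by flat matrices over $(\mathcal I,\rho)$ and $(\mathcal I',\rho')$. Since the square classes agree, both weights satisfy the hypothesis of Lemma 5.5 with the same $N$.

Suppose first that every $a_\tau$ is zero, so that there are no mirrors. Take a model over the disjoint union of $(\mathcal I,\rho)$ and $(\mathcal I',\rho')$. Its marked graph has no mirrors, so either half of its markers can serve as the set of markers. The two resulting Gram matrices are models over $(\mathcal I,\rho)$ and $(\mathcal I',\rho')$. By Proposition 5.4, the shift of this graph is almost conjugate to both $X$ and $X'$.

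Otherwise $\mathcal I$ and $\mathcal I'$ consist of mirrors, and the same reflections occur as stabilizers in both. Let $\mathcal J$ be the set of pairs $(u,u')\in\mathcal I\times\mathcal I'$ fixed by a common reflection $\tau$, with the diagonal action. Give such a pair the weight
$$\rho(u)\rho'(u')/a_\tau.$$
Summing over $u'$ gives $\rho(u)$, and summing over $u$ gives $\rho'(u')$. Since $\rho'(u')/a_\tau\in K$, there is a model $1+H$ over $\mathcal J$. By symmetry it suffices to show that it represents $X$.

Let $Q(u)$ denote the fibers of the projection $\mathcal J\times(\mathbb Z/k)^2\to\mathcal I\times(\mathbb Z/k)^2$, and let $J$ be the relation of lying in the same fiber. Here $s=O(k^{-2})$. By Lemma 5.1, the matrix $R=H(1+JH)^{-1}$ is positive for $m\ge L$ and zero otherwise. By Soittola's theorem, the series of $R/8$ are $\mathbb N$-rational. Put
$$F_1(u,v)=\sum_{p\in Q(u),\,q\in Q(v)}R(p,q).$$
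Since $H=R+RJR+RJRJR+\cdots$, the entries of $(1-F_1)^{-1}-1$ are the sums of $H$ over pairs of fibers. Thus $(1-F_1)^{-1}$ is a model over $(\mathcal I,\rho)$, and it represents $X$ by Proposition 5.4.

Label the summand $R(p,q)$ by the constant maps $\beta=p$ and $\alpha=q$. The matrix $\widehat G$ of Lemma 4.3 is then $1+R+RJR+\cdots=1+H$. ∎

**Theorem 6.2.** Let $\lambda=\mu^2>1$ be a Perron number, and let $N\in K$ be positive. For each reflection $\tau$, fixing the level $j$, let $a_\tau\in\mu^jK/\sqrt N$ be nonnegative and depend only on the conjugacy class of $\tau$. Then some $\Gamma$-shift has invariants $\lambda$, $\nu=[N]$ and $(a_\tau)$. No other values occur.

**Proof.** The conditions are necessary by Definition 3.1. Given such data, let $\mathcal I$ contain one free orbit at even levels, with weight $1/\sqrt N$. For each conjugacy class with $a_\tau>0$, add an orbit $\Gamma/\langle\tau\rangle$. Give it the constant weight for which its finitely many $\tau$-fixed elements have total weight $a_\tau$.

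Take the marked graph of a model over $(\mathcal I,\rho)$. Compare its Gram matrix with (1) at the pairs $(u,\sigma^ngu)$, where $g$ is a reversal and $n\to\infty$. This shows that the graph has the prescribed $\mu$, and that its normalized eigenvector agrees with $\rho/k^2$ on the markers. Each element of $\mathcal I$ has $k^2$ copies, and all mirrors are markers. So the invariants are as required. ∎

**Theorem 6.3.** Two $\Gamma$-shifts $X$ and $X'$ are finitely equivalent if and only if they have the same $\lambda$ and $\nu(X')=q\,\nu(X)$ for some positive rational $q$.

**Proof.** Necessity is Theorem 3.2. For the converse, choose positive even integers $d$ and $d'$ with $d\,\nu(X)=d'\nu(X')$. By Theorem 6.1 it suffices to construct, for each even $d$, a finite-to-one extension of $X$ with square class $d\,\nu(X)$ and all $a_\tau=0$.

Represent $X$ by a flat matrix, and let $X_1$ be the shift of a graph built for it as in Lemma 4.2(ii). Arrange that one orbit of segments forms separate networks, each a single path. Take $d$ copies of the graph, indexed by $\mathbb Z/d$. Reconnect the special segments so that they lead from copy $i$ to copy $i+1$. Let $\Gamma^+$ fix the indices, and let reversals act on them by $i\mapsto1-i$.

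This gives a $\Gamma$-graph covering the old one $d$ times. It is mixing, since sufficiently distant markers are joined by paths with any prescribed number of special segments modulo $d$. It has no mirrors, since $d$ is even. The eigenvector $r$ lifts, so $N$ is multiplied by $d$. Call its shift $X_2$.

Let $Z$ be a common almost invertible extension of $X$ and $X_1$. By Lemma 2.1, the fiber product of $Z$ and $X_2$ over $X_1$ has a component that is an almost invertible extension of $X_2$. This component maps finite-to-one onto $X$, and has the required invariants by Theorem 3.2. ∎
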